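# A Two-Dimensional Crystal Below the Stripe Energy in a High Landau Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the exact ground-state energy of a partially filled high Landau level. For the screened Coulomb interaction at small $r_s$, the cohesive energy is at least $2/3$ of the value allowed by complete cancellation of the electrostatic energy. At half filling it is at least $3/4$ of that value, whereas the known charge density wave gives $1/2$. At small filling the gain grows without bound. No unidirectional Hartree-Fock state does as well, whatever its profile. The trial state is a rectangular crystal, much finer than the cyclotron radius, with all its harmonics close to nodes of the form factor. For a class of finite-range interactions the same construction gives the exact leading energy at every filling.

---

Electrons in a partially filled Landau level (LL) have no kinetic energy to save, so the interaction alone selects their ground state. In the lowest LL the Hartree-Fock (HF) charge density wave (CDW) [1] loses to correlated liquids at many fillings. Levels with index $N\gg1$ behave differently. Aleiner and Glazman [2] showed that for $r_s\ll1$ and $Nr_s\gg1$ the filled levels merely screen the interaction within the upper one. With this interaction Koulakov, Fogler, and Shklovskii [3] found stripes and bubbles spaced by a few cyclotron radii $R_c$, with cohesive energy

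$$
E_{\rm coh}\approx-f(\nu)\,r_s\hbar\omega_c\ln\Big(1+\frac{0.3}{r_s}\Big)-\frac{1-\nu}{2}E_{\rm h}. \tag{1}
$$

Here $\nu\le\frac12$ is the filling of the upper level and $E_{\rm h}=\hbar\omega_c\ln(Nr_s)/(2N+1)$. They obtained $f(\frac12)\approx0.03$, and $f\propto\nu$ at small $\nu$.

For $r_s\sim1$ this picture is supported by numerical studies [4] and by transport [5]. HF calculations refine it by a modulation along the stripes [6]. Less is known at small $r_s$, where the effective interaction is under control. Reference [7] found that a stripe splits below $r_s\approx0.06$. It argued that at still smaller $r_s$ the stripe becomes a bundle of narrow ones whose coarse-grained filling is a sinusoid. Moessner and Chalker [8] showed that HF theory becomes exact for the uniform phase with a contact interaction. For interactions of finite range they found the same splitting, and they left the ground state open when the range is comparable to or larger than the magnetic length $l$. Reference [9] reviews this work.

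Below we show that at small $r_s$ a two-dimensional pattern improves on Eq. (1) in the leading order, and we bound the exact energy from both sides. The model is that of Refs. [2,3]. Spin-polarized electrons with guiding centers $\mathbf R_i$ occupy level $N$ on a torus of side $L$, and

$$
H=\frac1{2L^2}\sum_{\mathbf q\ne0}\tilde v(q)F^2(q)\sum_{i\ne j}e^{i\mathbf q\cdot(\mathbf R_i-\mathbf R_j)},\qquad F=e^{-q^2l^2/4}L_N(q^2l^2/2). \tag{2}
$$

The screened Coulomb interaction is

$$
n_{\rm L}\tilde v(q)=\frac{\hbar\omega_c}{qa_{\rm B}+2[1-J_0^2(qR_c)]}, \tag{3}
$$

where $n_{\rm L}=1/2\pi l^2$, $R_c=l\sqrt{2N+1}$, $k_{\rm F}=R_c/l^2$, and $r_s=\sqrt2/k_{\rm F}a_{\rm B}$.

Let $E$ be the energy per particle as $L\to\infty$, and let $E_{\rm ex}=\int\tilde vF^2\,d^2q/(2\pi)^2$. The uncorrelated liquid has $E=-\nu E_{\rm ex}/2$. We measure the cohesive energy by a number $\eta$,

$$
E_{\rm coh}=E+\frac\nu2E_{\rm ex}=-\eta\,\frac{1-\nu}{2}E_{\rm ex}. \tag{4}
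$$

For the interaction (3), $E_{\rm ex}=(r_s\hbar\omega_c/\sqrt2\pi)[\ln(1/r_s)+O(1)]$, so $f=\eta(1-\nu)/2\sqrt2\pi$ to logarithmic accuracy. The sinusoidal CDW has $\eta=\nu/[2(1-\nu)]$, in agreement with Eq. (1).

We prove three statements, each at fixed $0<\nu\le\frac12$. First, as $r_s\to0$, uniformly in $N\ge1/r_s$, the exact ground state of Eqs. (2,3) satisfies

$$
\frac23+\frac{\nu}{12(1-\nu)}-o(1)\ \le\ \eta\ \le\ 1 . \tag{5}
$$

At half filling the limiting value of $f$ therefore lies between $0.042$ and $0.057$. As $\nu$ decreases, the lower bound on $f$ tends to $0.075$ instead of vanishing.

Second, call an HF state unidirectional if its Landau orbitals are occupied according to some periodic profile $0\le n(X)\le1$. This class includes the split stripes of Refs. [7,8]. As $r_s\to0$, uniformly in $N\ge r_s^{-2}$ and in the profile,

$$
\eta_{\rm 1D}\le\min\Big\{0.7,\ \frac{1.03\,\nu}{1-\nu}\Big\}+o(1). \tag{6}
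$$

This is strictly below the left side of Eq. (5) at every filling. Indeed, for $\nu/(1-\nu)\le0.6$ it is less than $2/3$, and otherwise the left side of Eq. (5) exceeds $0.71$. Every such state thus misses a finite fraction of the cohesive energy.

Third, consider an interaction of range $b$ and strength $U$. By this we mean that $\tilde v$ is continuous for $q>0$ and that $g=n_{\rm L}\tilde v/U$ obeys, with fixed positive $c$ and $C$,

$$
g\ge c\ \ (qb\le2),\qquad 0\le g\le\frac{C}{1+q^2b^2}\ \ (qR_c\ge1),\qquad g\le\frac C{qb}\ \ (qR_c<1). \tag{7}
$$

One example is the exponential potential of Ref. [8]. Another is the screened Coulomb interaction with a layer-thickness factor $1/(1+qa_{\rm B})$ in the bare potential. If $k_{\rm F}b\to\infty$ and $b/R_c\to0$, the exact ground state has

$$
\eta=1-o(1),\qquad\text{that is,}\qquad E=-\tfrac12E_{\rm ex}\,[1+o(1)]. \tag{8}
$$

This includes $N\to\infty$ at fixed $b/l$, and so determines the leading energy in the regime left open in Ref. [8]. For bounded $b/l$ we also show that $\eta_{\rm 1D}$ stays bounded away from unity.

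The bound $\eta\le1$ is elementary. Fogler [9] explained the value $-E_{\rm ex}/2$ as a removed self-interaction, and argued that for Coulomb forces it is approached with logarithmic accuracy when $1\ll N\ll r_s^{-2}$. Equation (8) does not rely on a large logarithm.

The physical mechanism is as follows. Exchange favors completely filled and empty regions. The Hartree energy is larger by a factor of order $1/r_s$ and vanishes only at the nodes of $F$, near $qR_c=3\pi/4,\,7\pi/4,\dots$ A sharp pattern has many harmonics, and along a line they cannot all follow this offset sequence. In two dimensions a small transverse component adds $q_y^2/2q_x$ to $|\mathbf q|$. This is the Fresnel phase familiar from Talbot self-imaging [10], and it can be arranged to supply the offset for all harmonics at once.

For harmonics with $qR_c\sim M$ the remaining mismatch is of order $1/M$, and the Hartree energy is of order $M^{-3}\hbar\omega_c$. It becomes harmless at $M\sim r_s^{-1/3}$. Going to this wave vector costs one third of the exchange logarithm, which explains the $2/3$ in Eq. (5). The resulting crystal has periods proportional to $r_s^{1/3}R_c$ and $r_s^{1/6}R_c$.

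These results are asymptotic, and the constants in the construction are very large. We make no claim for laboratory values of $r_s$, where stripes and bubbles remain the best candidates. We also do not close the gap in Eq. (5) or identify the exact Coulomb ground state.

We now give the proofs, beginning with $\eta\le1$. For $N_e$ electrons the sum over $i\ne j$ in Eq. (2) equals $|\sum_ie^{i\mathbf q\cdot\mathbf R_i}|^2-N_e\ge-N_e$. Since $\tilde v\ge0$, every state has $E\ge-E_{\rm ex}/2$, which is the claim.

For the opposite bound we use a standard class of trial states [11]. Let $\rho(\mathbf r)=\sum\rho_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$ be a trigonometric polynomial with mean $\nu$ and values in $[0,1]$, and put

$$
\Gamma=\sum_{\mathbf q}\Delta_{\mathbf q}e^{i\mathbf q\cdot\mathbf R},\qquad \Delta_{\mathbf q}=\rho_{\mathbf q}e^{-q^2l^2/4}. \tag{9}
$$

This is the operator obtained by projecting $\rho$ onto the lowest LL, so $0\le\Gamma\le1$. Occupy each eigenvector of $\Gamma$ independently, with probability equal to its eigenvalue. The result is a legitimate many-electron state, and by Wick's theorem its energy is given exactly by the HF expression.

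To write this expression, set $K=4N+2$, $z=qR_c$, and $s=q/2k_{\rm F}=z/K$. Let $g=n_{\rm L}\tilde v/U$, with $U=\hbar\omega_c$ in the Coulomb case. Then $E_{\rm ex}=Uw(0)$ and

$$
\eta_{\rm trial}=\frac1{\nu(1-\nu)w(0)}\sum_{\mathbf q\ne0}[w(z)-h(z)]\,|\Delta_{\mathbf q}|^2, \tag{10}
$$

$$
h=gF^2,\qquad w(z)=\int_0^\infty g(s)J_0(2sz)\,d\mu(s),\qquad d\mu=2KsF^2\,ds. \tag{11}
$$

Here $h$ and $w$ are the Hartree and exchange potentials. The measure $\mu$ has total mass one, by the normalization of $L_N$. Equation (10) also holds for unidirectional states, with $\Delta$ the Fourier coefficients of $n(X)$.

Two finite-size points do not affect the inequality $\eta\ge\eta_{\rm trial}$. The basic wave vectors of $\rho$ can be moved to the nearest ones allowed on the torus, and the change vanishes as $L\to\infty$. The particle number fluctuates, but only by $O(L)$. To fix it, note that the lowest energy of $n$ particles divided by $n(n-1)$ is nondecreasing in $n$, as one sees by tracing out a particle. It therefore suffices to use $\rho+\delta(1-\rho)$, discard the surplus particles, and let $\delta\to0$.

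We need the uniform asymptotic form of the Laguerre polynomial [12]. For $0\le s\le\frac12$,

$$
F=\Big(\frac{\xi}{s\sqrt{1-s^2}}\Big)^{1/2}J_0(K\xi)+O\Big(\frac1{K\sqrt{1+z}}\Big),\qquad \xi=\int_0^s\sqrt{1-t^2}\,dt. \tag{12}
$$

Use $\xi=s+O(s^3)$ and $J_0(z)=\sqrt{2/\pi z}\,[\cos(z-\pi/4)+O(1/z)]$. In the same range Eq. (12) then gives

$$
\sqrt{1+z}\;|F-J_0(z)|\le C\Big(\frac{z^3}{K^2}+\frac1K\Big), \tag{13}
$$

$$
\frac{d\mu}{ds}\le C\min(1,Ks),\qquad \frac{d\mu}{ds}=\frac2\pi(1+\sin2K\xi)+O\Big(s^2+\frac1{Ks}\Big). \tag{14}
$$

For the Coulomb case put $\epsilon=r_s/\sqrt2$. Then $\epsilon K\ge1$ and

$$
g(s)=\frac{\epsilon/2}{s+\epsilon[1-J_0^2(Ks)]}.
$$

We have $g\le\epsilon/2s$ everywhere and $g\le C$ for $s\ge1/K$. Hence the regions $s\le\epsilon$ and $s\ge\frac12$ contribute $O(\epsilon)$ to $\int g\,d\mu$. Between them, $g=\epsilon/2s+O(\epsilon^2/s^2)$. Inserting Eq. (14) and integrating the oscillating term by parts, we find for $\epsilon\le t\le\frac12$

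$$
\int_\epsilon^tg\,d\mu=\frac\epsilon\pi\Big[\ln\frac t\epsilon+O(1)\Big].
$$

Choose $t=\max\{\epsilon,1/(2+z)\}$. For $\epsilon<s<t$ use $|J_0(2sz)-1|\le s^2z^2$, and for $t<s<\frac12$ use $|J_0(2sz)|\le C[s(2+z)]^{-1/2}$. Since $g\,d\mu\le C\epsilon\,ds/s$, both errors are $O(\epsilon)$. Thus, uniformly for all $z\ge0$,

$$
w(z)=\frac\epsilon\pi\Big[\ln_+\frac1{\epsilon(1+z)}+O(1)\Big],\qquad \ln_+=\max(\ln,0). \tag{15}
$$

The crystal is built in two steps. The first produces an almost two-valued function of independent angles $\theta_0,\dots,\theta_d$, by a nonlinear version of a Riesz product [13]:

$$
\rho_0=\nu(1+\cos\theta_0),\qquad \rho_j=\rho_{j-1}+\rho_{j-1}(1-\rho_{j-1})\cos\theta_j. \tag{16}
$$

Each $\rho_j$ has mean $\nu$. It lies between $\rho_{j-1}^2$ and $1-(1-\rho_{j-1})^2$, and hence in $[0,1]$. The averages $\gamma_j=\langle\rho_j(1-\rho_j)\rangle$ obey

$$
\gamma_j=\gamma_{j-1}-\tfrac12\langle\rho_{j-1}^2(1-\rho_{j-1})^2\rangle\le\gamma_{j-1}-\tfrac12\gamma_{j-1}^2 .
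$$

Therefore $1/\gamma_j\ge1/\gamma_{j-1}+\frac12$, and $\gamma_d\le2/d$. The nonconstant harmonics of $\rho_d$ have total weight

$$
\sum_{\mathbf m\ne0}|\rho_{\mathbf m}|^2=\nu(1-\nu)-\gamma_d\ \ge\ \nu(1-\nu)-2/d . \tag{17}
$$

They are labeled by integer vectors $\mathbf m=(m_0,\dots,m_d)$ with $|m_i|\le2^d$. The last nonzero entry of each is $\pm1$. The basic pair $\pm(1,0,\dots,0)$ carries weight $\nu^2/2$, and we call the other harmonics fine.

The second step places these harmonics at the nodes. It uses arithmetic modulo 4, as does the odd-distance problem [14]. Put $A=2^{d+4}+1$ and

$$
\theta_j=\frac{\pi M\alpha_jx+Q\beta_jy}{R_c},\qquad \beta_j=2^{d-j},\qquad \alpha_0=0,\qquad \alpha_j=3\cdot4^{d-j}A^j\ \ (j\ge1). \tag{18}
$$

The harmonic $\mathbf m$ then has $\mathbf qR_c=(\pi M\alpha,Q\beta)$, where $\alpha=\sum m_j\alpha_j$ and $\beta=\sum m_j\beta_j$. Because $\alpha_j>2^{d+1}\sum_{i<j}\alpha_i$ for $j\ge1$, the integer $\alpha$ determines $m_1,\dots,m_d$, and $\beta$ then determines $m_0$. Distinct harmonics thus have distinct wave vectors, and Eq. (17) holds for the resulting pattern $\rho(x,y)$.

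Take a fine harmonic whose last nonzero entry is $m_j=1$; the others are the negatives of these. Each earlier $\alpha_i$ contains an extra factor of 4, and each earlier $\beta_i$ an extra factor of 2. Hence

$$
\alpha=4^{d-j}u,\qquad \beta=2^{d-j}t,\qquad u>0,\quad u\equiv3\!\!\pmod4,\quad t\ \text{odd}.
$$

Let $D$ be the product of $u^2$ over all these harmonics. It depends only on $d$ and $\nu$. Odd squares equal 1 modulo 4, so for every one of these harmonics

$$
\frac{D\beta^2}{\alpha}=\frac Du\,t^2\quad\text{is an integer congruent to }3\!\!\pmod4. \tag{19}
$$

Now choose a large zero $\zeta$ of $J_0$. Set $Q=2^{-d}\zeta$, and let $M$ be the integer nearest to $2Q^2/\pi^2D$. By the choice of $\zeta$, $M$ can be made asymptotically equal to any prescribed large number. From here on, constants in the estimates may depend on $d$.

The basic pair has $z=\zeta$, which is of order $M^{1/2}$ and is exactly a zero of $J_0$. For a fine harmonic, $Q^2=\pi^2DM/2+O(1)$ gives

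$$
z=\sqrt{\pi^2M^2\alpha^2+Q^2\beta^2}=\pi M\alpha+\frac\pi4\,\frac{D\beta^2}{\alpha}+O(1/M). \tag{20}
$$

By Eq. (19), this is within $O(1/M)$ of $3\pi/4$ modulo $\pi$. Consequently $J_0(z)=O(M^{-3/2})$. Suppose also that $M^2/K\to0$. Then Eq. (13), together with $g\le C$ for $z\ge1$, shows that for every nonconstant harmonic

$$
h(z)=O(M^{-3}),\qquad |\Delta_{\mathbf q}|^2=|\rho_{\mathbf q}|^2e^{-z^2/K}=|\rho_{\mathbf q}|^2[1-o(1)]. \tag{21}
$$

To obtain Eq. (5), take $M\sim\epsilon^{-1/3}$, so that $M^2/K=O(\epsilon^{1/3})$. The Hartree term is then $O(\epsilon)$, which is negligible compared with $w(0)$. By Eq. (15), $w(z)/w(0)$ tends to $5/6$ for the basic pair and to $2/3$ for the fine harmonics. Equations (10) and (17) give

$$
\nu(1-\nu)\,\eta\ \ge\ \frac56\,\frac{\nu^2}2+\frac23\Big[\nu(1-\nu)-\frac{\nu^2}2-\frac2d\Big]-o(1).
$$

Since $d$ is arbitrary, Eq. (5) follows.

To obtain Eq. (8), put $\epsilon=1/k_{\rm F}b$ instead. Then $qb=2s/\epsilon$, $\epsilon\to0$, and $\epsilon K\to\infty$. Equations (7) and (14) show that $w(0)$ lies between two positive multiples of $\epsilon$. The lower bound comes from the interval $\epsilon/2<s<\epsilon$. Equation (7) also gives $g\le C\epsilon^2/s^2$ for all $s$, so that

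$$
0\le w(0)-w(z)\le C\epsilon^2\int\frac{\min(2,s^2z^2)}{s^2}\,d\mu\le C\epsilon^2(1+z).
$$

Take $M\sim\epsilon^{-2/5}$, for which $M^2/K\to0$. For every harmonic, $h=O(\epsilon^{6/5})$ and $w(0)-w(z)=O(\epsilon^{8/5})$. Therefore $\eta\ge1-2/[d\,\nu(1-\nu)]-o(1)$ for every $d$, which proves Eq. (8).

It remains to treat unidirectional states. Measure $X$ in units of $R_c$, write $n=\nu+\sum_{z\ne0}n_ze^{izX}$, and define

$$
V=\sum_{z\ne0}|n_z|^2,\qquad T=\sum_{z\ne0}(1+|z|)J_0^2(z)|n_z|^2 .
$$

We first show that any sequence of profiles with $T\to0$, whatever their periods, satisfies

$$
V\le\min\{1.03\,\nu^2,\ 0.7\,\nu(1-\nu)\}+o(1). \tag{22}
$$

The positive zeros of $J_0$ are $\zeta_k=\pi(k-\frac14)+\delta_k$, with $0<\delta_k\le1/[8\pi(k-\frac14)]$ [15]. Thus $\delta_k\le1/6\pi$ and $\sum\delta_k^2<0.00403$. Let $\lambda(z)$ be the distance from $z$ to the nearest point $\pm\zeta_k$. The zeros are simple, and the asymptotic form of $J_0$ gives $\lambda^2\le C(1+|z|)J_0^2$. Hence $\sum\lambda^2|n_z|^2\to0$.

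At the zeros, $\cos4z=-\cos4\delta_k<-0.977$. It follows that

$$
0\le\langle n(X)n(X+4)\rangle=\nu^2+\sum_{z\ne0}|n_z|^2\cos4z\le\nu^2-0.977\,V+o(1),
$$

which is the first bound in Eq. (22).

For the second bound put $\sigma=2n-1$ and $p=2\nu-1$. Let $\tau$ be the function with mean $p$ and Fourier coefficients $-i\,{\rm sgn}(z)\,\sigma_z$. Since $e^{2i\zeta_k}=-ie^{2i\delta_k}$, the function $\tau(X)$ is close to $\sigma(X+2)$. To control the difference, define

$$
\phi(X)=\frac{1-\cos X}{\pi X^2},\qquad \chi(X)=\phi(X)\sum_k\big(c_ke^{i\zeta_kX}+{\rm c.c.}\big),\qquad c_k=-i(1-e^{2i\delta_k}).
$$

Here $\phi$ is a probability density with Fourier transform $(1-|z|)_+$. The points $0$ and $\pm\zeta_k$ are more than 2 apart. Therefore the transform $\tilde\chi$ is Lipschitz, with $\tilde\chi(0)=0$ and $\tilde\chi(\zeta_k)=c_k$. The exponentials are orthonormal with weight $\phi$, so the Schwarz inequality gives

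$$
\int|\chi|\,dX\le\Big(2\sum|c_k|^2\Big)^{1/2}\le\Big(8\sum\delta_k^2\Big)^{1/2}<0.18 .
$$

The function $\tau'(X)=\sigma(X+2)+(\chi*\sigma)(X)$ thus has mean $p$ and obeys $|\tau'|\le B=1.18$. Its Fourier multiplier agrees with $-i\,{\rm sgn}\,z$ at every $\pm\zeta_k$, and so differs from it by at most $C\lambda(z)$ for $z\ne0$. Hence $\langle(\tau-\tau')^2\rangle\to0$. By M. Riesz's theorem [13], $\langle\tau^6\rangle$ is bounded independently of the period. Interpolation then gives $\langle(\tau-\tau')^4\rangle\to0$. We may therefore use $|\tau|\le B$ in moments up to the fourth, with error $o(1)$.

The function $\sigma+i\tau$ contains no negative frequencies, so $\langle(\sigma+i\tau)^4\rangle=p^4(1+i)^4=-4p^4$. Put $S=\langle\sigma^2\rangle=\langle\tau^2\rangle=p^2+4V$. Taking real parts, we obtain

$$
6\langle\sigma^2\tau^2\rangle=\langle\sigma^4+\tau^4\rangle+4p^4\le(1+B^2)S+4p^4+o(1).
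$$

Combining this with $\langle(1-\sigma^2)(B^2-\tau^2)\rangle\ge-o(1)$ gives

$$
S\le\frac{6B^2+4p^4}{5(1+B^2)}+o(1)\le0.7+0.335\,p^4+o(1).
$$

For $p^2\le0.89$ this implies $4V\le0.7(1-p^2)+o(1)$, which is the second bound in Eq. (22). For larger $p^2$ the first bound is the stronger one. This proves Eq. (22).

Now consider a unidirectional state of the Coulomb problem with $N\ge r_s^{-2}$. We may assume $\eta_{\rm 1D}\ge0$. With $\epsilon=r_s/\sqrt2$ and $\Lambda=\ln(1/\epsilon)$, Eqs. (10) and (15) then give $\sum h|n_z|^2\le C\epsilon\Lambda$.

Set $Z=1/\epsilon\Lambda^2$, and let $\bar n$ be the convolution of $n$ with $Z\phi(ZX)$. This profile still lies in $[0,1]$, and its coefficients are $(1-|z|/Z)_+n_z$. For $|z|\le Z$ we have $h\ge F^2/3$, and the right side of Eq. (13) is $O(\epsilon)$. Thus

$$
T[\bar n]\le CZ\epsilon\Lambda+O(\epsilon^2)\to0,
$$

and Eq. (22) applies to $\bar n$. Considering $|z|\le Z/\Lambda$ and $|z|>Z/\Lambda$ separately in Eq. (15), we find uniformly in $z$

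$$
w(|z|)\le w(0)\big[(1-|z|/Z)_+^2+o(1)\big].
$$

Dropping $h\ge0$ from Eq. (10) now gives $\nu(1-\nu)\eta_{\rm 1D}\le V[\bar n]+o(1)$, which is Eq. (6).

Finally, take the interaction (7) with $b/l$ bounded. Then $\epsilon=1/k_{\rm F}b$ and $K\ge c\epsilon^{-2}$. Suppose that $\eta_{\rm 1D}\to1$ along some sequence. Equation (10) can be written as

$$
\nu(1-\nu)(1-\eta_{\rm 1D})=[\nu(1-\nu)-V]+\sum_{z\ne0}\frac{h+w(0)-w}{w(0)}\,|n_z|^2,
$$

where every term is nonnegative. Hence $V\to\nu(1-\nu)$ and $\sum h|n_z|^2=o(\epsilon)$. For any fixed $a>0$ and $|z|\ge a/\epsilon$, the interval $\epsilon/2<s<\epsilon$ in Eq. (11) gives $w(0)-w\ge c_a\epsilon$. The weight at such $z$ therefore vanishes.

Smooth the profile as before with $Z=a_0/\epsilon$, where the constant $a_0$ is small enough that $qb\le2$ for $|z|\le Z$. Then $V[\bar n]\to\nu(1-\nu)$, while $T[\bar n]\to0$ by Eqs. (7) and (13). This contradicts Eq. (22), so $\eta_{\rm 1D}$ stays bounded away from unity.

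To summarize, at small $r_s$ a two-dimensional crystal tuned to the nodes of the form factor lies below every unidirectional HF state in the leading order. It fixes the exact Coulomb cohesive energy within a factor $3/2$ at every filling, and within $4/3$ at half filling. For the finite-range interactions (7) it gives the exact leading energy. The precise Coulomb coefficient remains open.

---

**References**

[1] H. Fukuyama, P. M. Platzman, and P. W. Anderson, Phys. Rev. B **19**, 5211 (1979).

[2] I. L. Aleiner and L. I. Glazman, Phys. Rev. B **52**, 11296 (1995).

[3] A. A. Koulakov, M. M. Fogler, and B. I. Shklovskii, Phys. Rev. Lett. **76**, 499 (1996).

[4] E. H. Rezayi, F. D. M. Haldane, and K. Yang, Phys. Rev. Lett. **83**, 1219 (1999); N. Shibata and D. Yoshioka, Phys. Rev. Lett. **86**, 5755 (2001).

[5] M. P. Lilly *et al.*, Phys. Rev. Lett. **82**, 394 (1999); R. R. Du *et al.*, Solid State Commun. **109**, 389 (1999).

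[6] A. M. Ettouhami *et al.*, Phys. Rev. Lett. **96**, 196802 (2006).

[7] M. M. Fogler, A. A. Koulakov, and B. I. Shklovskii, Phys. Rev. B **54**, 1853 (1996).

[8] R. Moessner and J. T. Chalker, Phys. Rev. B **54**, 5006 (1996), especially Sec. VI.

[9] M. M. Fogler, *Stripe and bubble phases in quantum Hall systems*, arXiv:cond-mat/0111001, especially Sec. 5.3.

[10] Lord Rayleigh, Philos. Mag. **11**, 196 (1881).

[11] F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); E. H. Lieb, Phys. Rev. Lett. **46**, 457 (1981).

[12] C. L. Frenzen and R. Wong, SIAM J. Math. Anal. **19**, 1232 (1988); *NIST Digital Library of Mathematical Functions*, §18.15(iv).

[13] A. Zygmund, *Trigonometric Series* (Cambridge University Press, 1959), Chaps. V and VII. Riesz's theorem states that conjugation is bounded in the $L^p$ norm on the circle for $1<p<\infty$.

[14] R. L. Graham, B. L. Rothschild, and E. G. Straus, Amer. Math. Monthly **81**, 21 (1974).

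[15] H. W. Hethcote, Proc. Amer. Math. Soc. **25**, 72 (1970).
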